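\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1}\ }

\title{On Bend-Free Ortho-Radial Drawings of Plane Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an \emph{ortho-radial drawing} of a graph, the edges do not cross and consist of arcs of concentric circles and of segments pointing to the common center. Such drawings are the polar counterpart of orthogonal drawings, for which a flow algorithm minimizes the number of bends once the embedding is fixed. In the ortho-radial model, a given assignment of angles and bends can be tested for realizability in near-linear time. However, the complexity of finding a best assignment for a fixed embedding has remained open, even when no bends are allowed.

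We settle this question. On the combinatorial side, we introduce a family of plane graphs, called webs, and characterize their bend-free drawings by an augmentation to $st$-graphs. On the complexity side, we deduce that it is NP-complete to decide whether a plane graph admits a bend-free ortho-radial drawing. This holds for biconnected graphs, and whether or not the central and the outer face are prescribed. Moreover, for every $\varepsilon>0$, it is NP-hard to distinguish $N$-vertex plane graphs that need no bend from those that need more than $N^{1-\varepsilon}$ bends.
\end{abstract}

\section{Introduction}

Networks of maximum degree four are commonly displayed by \emph{orthogonal drawings}, in which the edges are chains of horizontal and vertical segments. Such a drawing is easier to read when it has few bends. Tamassia~\cite{tamassia} showed that local conditions at the vertices and faces determine whether an assignment of angles and bends can be realized. As a consequence, the number of bends for a given planar embedding can be minimized by a flow computation, for which faster algorithms were found later~\cite{ck}. Without a given embedding, it is NP-complete to decide whether bends can be avoided altogether~\cite{gt}.

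\emph{Ortho-radial drawings} replace the Cartesian grid by a polar one, which suits, e.g., metro networks with circle lines. Hasheminezhad et al.\ studied them for special graph classes~\cite{hht,hhmt}. Barth, Niedermann, Rutter, and Wolf~\cite{bnrw} proved that an assignment of angles and bends that satisfies the local conditions is realizable if and only if it has no \emph{strictly monotone cycle}. Roughly, this is a cycle around the center that would have to spiral inward or outward. Their criterion can be tested in quadratic time~\cite{bnrw}, and even in near-linear time, as shown by Chang~\cite{chang}. If the embedding can be chosen, the existence of a bend-free drawing is again NP-complete~\cite{bnrw,wolf}. For a fixed embedding, Niedermann and Rutter~\cite{nr} minimize the number of bends with an integer linear program. Whether Tamassia's polynomial-time result has an ortho-radial analog has, to the best of our knowledge, remained open. Chang~\cite{chang} raises this problem and notes that no polynomial-time algorithm is known even for deciding whether a plane graph has a drawing without bends.

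One step of our proof resembles an idea from upward drawings. The upward-planar digraphs are the subgraphs of planar $st$-graphs~\cite{dt}. Angelini, Chaplick, Cornelsen, and Da Lozzo~\cite{accd} refined this for upward-planar L-drawings. By shooting rays, they extend any such drawing to one of an $st$-graph, where the only obstruction is a configuration of directed paths identified by Gronemann~\cite{gronemann}. For digraphs with a single source, they show that joining each sink to the top of its face creates no obstruction that was not already forced. Hence, one canonical augmentation decides the problem, and the forced paths can be read off the embedding.

\runin{Our Contribution.}
Forced paths and a canonical augmentation also appear, for the heights in an ortho-radial drawing, in our hardness proof. We construct plane graphs, called \emph{webs}, in which the embedding fixes the shape of a bend-free drawing except for one bit per radial path. The forced paths now depend on these bits. In Theorem~\ref{thm:char} we show that they are the only obstruction: if they do not close a directed cycle, then a canonical augmentation yields an $st$-graph and, from it, a drawing. This allows us to encode clauses by cycles around the center. It follows that the existence of a bend-free ortho-radial drawing of a plane graph is NP-complete (Theorem~\ref{thm:npc}).

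We further use ray shooting to make the instances biconnected, and we show that the minimum number of bends cannot be approximated, even with an additive error of $N^{1-\varepsilon}$ (Theorem~\ref{thm:gap} and Corollary~\ref{cor:consequences}). The obstruction in our proofs is a special case of the monotone cycles of~\cite{bnrw}, but we do not rely on their characterization. The arrangement of two-state rigid parts across rows that represent clauses is reminiscent of the logic engine~\cite{bc,ew}.

\section{Preliminaries}\label{sec:prelim}

\runin{Graphs.}
All undirected graphs in this paper are simple and connected and have maximum degree at most four. A \emph{leaf} is a vertex of degree one. A \emph{planar embedding} specifies the cyclic order of the edges around each vertex in a crossing-free drawing. A \emph{plane graph} is a graph with a planar embedding and two designated faces, the \emph{central} and the \emph{outer} face, which may coincide.

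An \emph{$st$-graph} is an acyclic digraph with exactly one source and exactly one sink. An \emph{$st$-ordering} numbers its nodes by distinct integers that increase along every arc.

\runin{Drawings.}
We identify the plane without the origin with a cylinder. The $x$-coordinate is the clockwise angle, scaled as convenient. The $y$-coordinate, or \emph{height}, is the logarithm of the distance from the origin. An \emph{ortho-radial drawing} is then a crossing-free drawing on the cylinder in which each edge is a chain of horizontal and vertical segments. A \emph{bend} is an interior point of an edge at which a horizontal and a vertical segment meet.

A drawing of a plane graph has to respect the embedding, and the lower and the upper end of the cylinder have to lie in the central and the outer face, respectively. We will also consider drawings that are only required to respect the embedding. The \emph{half-turn} $(x,y)\mapsto(-x,-y)$ maps such a drawing to another one.

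\runin{Directions and turns.}
We encode the directions east, north, west, and south by $0$, $1$, $2$, and $-1$, taken modulo $4$. Consider a path or cycle that is traversed in a fixed direction in a bend-free drawing. Its \emph{turn} at an inner vertex is the direction of the leaving edge minus that of the entering edge. Thus, the turn is $1$ (left), $0$ (straight), or $-1$ (right). A turn $\tau$ leaves $1-\tau$ unused directions on the left of the path and $1+\tau$ on its right. This gives the following.

\begin{lemma}\label{lem:turn}
Let $v$ be an inner vertex of a path or cycle, with $\ell$ further edges on the left and $r$ further edges on the right. In every bend-free drawing that respects the embedding, the turn $\tau$ at $v$ satisfies $r-1\le \tau\le 1-\ell$. Conversely, if $\tau$ is in this range, then there is an unused direction on the correct side for each of the further edges.
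\end{lemma}

In particular, we can prescribe a turn by attaching leaves. Two leaves on the right force $\tau=1$, two on the left force $\tau=-1$, and one on each side forces $\tau=0$. A single leaf on the right allows exactly the turns $0$ and $1$.

\section{Bend-Free Drawings of Webs -- A Characterization}\label{sec:webs}

A web is specified by integers $m\ge1$ and $n\ge2$, a matrix $(a_{ij})\in\{0,1\}^{m\times n}$, and non-empty sets $D_1,\dots,D_n\subseteq\{0,1\}$. The index $j$ is taken cyclically, so that $n+1$ stands for $1$. Apart from its leaves, the web is a subdivided cylindrical grid. It consists of the following parts, each traversed in the order in which its vertices are listed.

\begin{itemize}
\item The \emph{base} $B$ is a cycle $u_1,v_1,u_2,v_2,\dots,u_n,v_n$. Each of its vertices has a leaf on the right of $B$.

\item For $j=1,\dots,n$, the \emph{spoke} $P_j$ is a path $u_j,u_{1j},\dots,u_{mj},u_j'$ that starts on the left of $B$ and ends in a leaf $u_j'$.

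\item For $j=1,\dots,n$, the \emph{strand} $Q_j$ also starts on the left of $B$. Let $t_{ij}=6i-a_{ij}$ and $T_j=t_{mj}$. Take a path $v_j,w_{0j},w_{1j},\dots,w_{T_jj}$ that ends in a leaf, and call its edge from $w_{t-1,j}$ to $w_{tj}$ \emph{step $t$}. For $i=1,\dots,m$, subdivide step $t_{ij}$ by a vertex $v_{ij}$.

For $0<t<T_j$, attach two leaves to $w_{tj}$, on the left if $t$ is odd and on the right if $t$ is even. Finally, attach leaves to the \emph{hinge} $w_{0j}$, as described after Lemma~\ref{lem:turn}, so that the set of allowed turns is $D_j$.

\item For $i=1,\dots,m$, the \emph{ring} $R_i$ is the cycle
\[
u_{i1},c_{i1},v_{i1},c'_{i1},\ u_{i2},c_{i2},v_{i2},c'_{i2},\ \dots,\ u_{in},c_{in},v_{in},c'_{in},
\]
where the $c_{ij}$ and $c'_{ij}$ are new vertices of degree two. At $u_{ij}$ and at $v_{ij}$, the ring passes from the left to the right of $P_j$ and of $Q_j$, respectively.
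\end{itemize}

The central face is the face on the right of $B$, and the outer face is the face on the left of $R_m$. The web has maximum degree four and $O(mn)$ vertices.

A \emph{type} is a vector $p\in D_1\times\dots\times D_n$. For a type $p$, let
\[
d_{ij}=a_{ij}+p_j-1\in\{-1,0,1\}.
\]
We say that a bend-free drawing \emph{has type $p$} if the following conditions hold; see Fig.~\ref{fig:cases}.
\begin{enumerate}
\item[(T1)] The edges of $B$ point east. The edges of the spokes and the first edge of each strand point north.
\item[(T2)] The odd steps of $Q_j$ have direction $p_j+1$, and its even steps have direction $p_j$.
\item[(T3)] The two edges of $R_i$ at $u_{ij}$ point east, and the two edges of $R_i$ at $v_{ij}$ have direction $d_{ij}$.
\end{enumerate}
Note that (T3) covers every edge of every ring.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9,every node/.style={font=\small}]
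\foreach \s in {0,4,8,12}{
  \draw[gray] (\s,0)--(\s,2);
  \draw[gray] (\s+3,0)--(\s+3,2);
}
\draw[blue,very thick,->] (0.7,0)--(0.7,0.4)--(1.5,0.4)--(1.5,1.6)--(2.3,1.6)--(2.3,2);
\draw[thick,->] (0,1)--(3,1);
\node[align=center] at (1.5,-0.6) {$a_{ij}=1$, $p_j=0$\\ $d_{ij}=0$};
\draw[blue,very thick,->] (6.3,0)--(6.3,1)--(4.7,1)--(4.7,2);
\draw[thick,->] (4,0.5)--(5.5,0.5)--(5.5,1.5)--(7,1.5);
\node[align=center] at (5.5,-0.6) {$a_{ij}=1$, $p_j=1$\\ $d_{ij}=1$};
\draw[blue,very thick,->] (8.7,0)--(8.7,1)--(10.3,1)--(10.3,2);
\draw[thick,->] (8,1.5)--(9.5,1.5)--(9.5,0.5)--(11,0.5);
\node[align=center] at (9.5,-0.6) {$a_{ij}=0$, $p_j=0$\\ $d_{ij}=-1$};
\draw[blue,very thick,->] (14.3,0)--(14.3,0.4)--(13.5,0.4)--(13.5,1.6)--(12.7,1.6)--(12.7,2);
\draw[thick,->] (12,1)--(15,1);
\node[align=center] at (13.5,-0.6) {$a_{ij}=0$, $p_j=1$\\ $d_{ij}=0$};
\foreach \s in {1.5,5.5,9.5,13.5}{\fill (\s,1) circle (2.5pt);}
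\end{tikzpicture}
\caption{The ring $R_i$ (black) meets the strand $Q_j$ (blue) in $v_{ij}$, between the spokes $P_j$ and $P_{j+1}$ (gray). Leaves are omitted.}
\label{fig:cases}
\end{figure}

\begin{lemma}\label{lem:type}
Up to a half-turn, every bend-free drawing of a web that respects the embedding has a type.
\end{lemma}

\begin{proof}
Each vertex of $B$ has one further edge on either side. By Lemma~\ref{lem:turn}, all edges of $B$ have the same direction. This direction is not vertical, since $B$ is closed. After a half-turn, if necessary, it is east. The spokes and strands start on the left of $B$, so their first edges point north.

At $u_{ij}$ and $v_{ij}$, the spoke or strand has one ring edge on either side, so it goes straight. This proves (T1). Let $p_j\in D_j$ be the turn of $Q_j$ at its hinge. Then step~1 has direction $p_j+1$. The turn at $w_{tj}$ is $-1$ for odd $t$ and $1$ for even $t$ with $0<t<T_j$. This proves (T2).

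At $u_{ij}$ and $v_{ij}$, the ring passes from left to right through a straight path. Hence, the direction of both ring edges is the direction of that path minus one. At $u_{ij}$ this is east. The vertex $v_{ij}$ lies on an odd step if $a_{ij}=1$ and on an even step if $a_{ij}=0$. So its step has direction $p_j+a_{ij}$, and the ring edges have direction $d_{ij}$. This proves (T3).
\end{proof}

A type forces comparisons between heights along each ring. We record them in a digraph $H_i$. Start with the nodes $u_{i1},\dots,u_{in}$, and identify $u_{ij}$ with $u_{i,j+1}$ whenever $d_{ij}=0$. Add an arc from $u_{ij}$ to $u_{i,j+1}$ if $d_{ij}=1$, and an arc from $u_{i,j+1}$ to $u_{ij}$ if $d_{ij}=-1$. Loops and parallel arcs are kept. The \emph{height graph} $H(p)$ is the disjoint union of $H_1,\dots,H_m$. We call $R_i$ \emph{one-sided} if exactly one of the two values $1$ and $-1$ occurs among $d_{i1},\dots,d_{in}$.

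\begin{theorem}[Webs]\label{thm:char}
For a web $W$ and a type $p$, the following are equivalent.
\begin{enumerate}
\item[(a)] $W$ has a bend-free drawing of type $p$ that respects the embedding.
\item[(b)] The height graph $H(p)$ can be augmented to an $st$-graph.
\item[(c)] No ring is one-sided.
\item[(d)] $W$ has a bend-free drawing of type $p$ that respects the embedding, the central face, and the outer face.
\end{enumerate}
\end{theorem}

\begin{proof}
Trivially, (d) implies (a).

Assume (a). By (T3), the height of $u_{i,j+1}$ minus that of $u_{ij}$ has sign $d_{ij}$. So the height is well defined on the nodes of $H(p)$ and increases along its arcs. Thus, $H(p)$ is acyclic, and adding a common source and a common sink shows (b).

The digraph $H_i$ is either a single node without arcs or an orientation of a cycle, possibly of length one or two. It contains a directed cycle exactly if $R_i$ is one-sided. Hence, (b) implies (c).

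Now assume (c), so that every $H_i$ is acyclic. We construct the drawing required in (d).

\runin{Augmentation.}
Add nodes $z_0,\dots,z_m$ to $H(p)$. They stand for horizontal circles that will separate the rings from each other, with $z_0$ carrying the base. For each $i$, add an arc from $z_{i-1}$ to every source of $H_i$ and an arc from every sink of $H_i$ to $z_i$. The new arcs close no directed cycle, so we obtain an $st$-graph with source $z_0$ and sink $z_m$.

Let $y$ be an $st$-ordering with $y(z_0)=0$, and write $y_{ij}$ for the number of the node containing $u_{ij}$. Each node of $H_i$ lies on a directed path from $z_{i-1}$ to $z_i$. Therefore,
\begin{equation}\label{eq:bands}
y(z_{i-1})<y_{ij}<y(z_i)\qquad\text{and}\qquad \operatorname{sign}(y_{i,j+1}-y_{ij})=d_{ij}.
\end{equation}
Let $\eta_{ij}=(y_{ij}+y_{i,j+1})/2$. By \eqref{eq:bands}, we have $0<\eta_{1j}<\dots<\eta_{mj}$ for each $j$.

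\runin{Base and spokes.}
Use a cylinder of circumference $n$. Draw $B$ as the circle of height $0$. Draw $P_j$ on the vertical line $x=j$, with $u_j$ at height $0$, with $u_{ij}$ at height $y_{ij}$, and with $u'_j$ at height $y(z_m)$.

\runin{Strands.}
We draw $Q_j$ in the open slab $j<x<j+1$. By (T1) and (T2), its edges have to point north or east if $p_j=0$, and north or west if $p_j=1$. Let $\sigma_1,\dots,\sigma_k$ be the maximal subpaths of $Q_j$ whose edges have a common direction. They are alternately vertical and horizontal, and $\sigma_1$ is vertical. The vertices $v_{1j},\dots,v_{mj}$ are, in this order, inner vertices of distinct subpaths.

Choose points $q_1,\dots,q_k$ in the slab with the following properties:
\begin{itemize}
\item their heights are positive and strictly increasing;
\item their $x$-coordinates are strictly increasing if $p_j=0$ and strictly decreasing if $p_j=1$;
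\item if $\sigma_t$ contains $v_{ij}$, then $q_t$ has height $\eta_{ij}$.
\end{itemize}
This is possible because $\eta_{ij}$ is positive and increases with $i$. Put $\sigma_t$ on the vertical or horizontal line through $q_t$, according to its direction, and let consecutive subpaths meet at the intersection of their lines. Let $\sigma_1$ start at height $0$, which fixes the position of $v_j$, and let $\sigma_k$ end shortly after $q_k$. The result is a staircase with the required directions, and each $q_t$ is an interior point of $\sigma_t$. Place each $v_{ij}$ at the point chosen for its subpath. If $p_j=0$, place the hinge at $q_1$. All other inner vertices of $Q_j$ are corners of the staircase.

\runin{Rings.}
Draw the part of $R_i$ from $u_{ij}$ to $u_{i,j+1}$ as follows. Go east at height $y_{ij}$ up to the $x$-coordinate of $v_{ij}$, go vertically to height $y_{i,j+1}$, and go east to $u_{i,j+1}$. This curve passes through $v_{ij}$. If $d_{ij}\ne0$, place $c_{ij}$ and $c'_{ij}$ at its two corners. If $d_{ij}=0$, the curve is straight, and we place them on it before and after $v_{ij}$. By \eqref{eq:bands}, condition (T3) holds.

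\runin{Planarity.}
By \eqref{eq:bands}, the rings lie in disjoint horizontal bands above $B$. They meet the spokes only in the vertices $u_{ij}$. The strands lie in disjoint open slabs between the spokes. It remains to show that $R_i$ meets $Q_j$ only in $v_{ij}$. Recall that the step containing $v_{ij}$ has direction $d_{ij}+1$. We only consider points in the slab of $Q_j$.

If $d_{ij}=0$, then $v_{ij}$ is an interior point of a vertical segment of the staircase $Q_j$. So $Q_j$ has no other point of height $\eta_{ij}$, whereas the ring stays at this height.

If $d_{ij}=1$, then $p_j=1$. Thus, $Q_j$ lies in the closed south-east and north-west quadrants of $v_{ij}$, while the ring lies in the closed south-west and north-east quadrants. A common point must therefore be on the vertical or the horizontal line through $v_{ij}$. The strand meets the vertical line only in $v_{ij}$, since $v_{ij}$ is an interior point of one of its horizontal segments. The ring meets the horizontal line only in $v_{ij}$. So there is no other common point. If $d_{ij}=-1$, then $p_j=0$, and the mirrored argument applies.

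At $u_{ij}$ and $v_{ij}$, the direction of the ring is that of the spoke or strand minus one, so the ring passes from left to right as prescribed. All turns of the base and of the strands are in the ranges of Lemma~\ref{lem:turn}. Hence, the attached leaves can be added by short segments on the prescribed sides. Finally, the lower end of the cylinder is on the right of $B$, and the upper end is on the left of $R_m$. This proves (d).
\end{proof}

\section{Bend-Free Drawings with Fixed Embedding}\label{sec:npc}

We now use Theorem~\ref{thm:char} to prove our main result.

\begin{theorem}\label{thm:npc}
It is NP-complete to decide whether a plane graph admits a bend-free ortho-radial drawing. The same holds if only the embedding is prescribed, and the central face, the outer face, or both may be chosen.
\end{theorem}

We reduce from \textsc{3-Sat}. Let $\varphi$ be a formula with $\nu$ variables and $\mu$ clauses. The web $W_\varphi$ has $n=2\nu+2$ strands and $m=\mu+\nu$ rings.

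For each of the $2\nu$ literals there is a \emph{literal strand}, with $D_j=\{0,1\}$. In addition, there is a \emph{$0$-strand} with $D_j=\{0\}$ and a \emph{$1$-strand} with $D_j=\{1\}$. The rings are defined as follows.
\begin{itemize}
\item For each clause there is a \emph{clause ring} $R_i$. We set $a_{ij}=1$ if $Q_j$ is the strand of a literal of this clause, and $a_{ij}=0$ for all other strands.
\item For each variable $x$ there is a \emph{variable ring} $R_i$. We set $a_{ij}=0$ if $Q_j$ is the strand of $x$ or of $\neg x$, and $a_{ij}=1$ for all other strands.
\end{itemize}
The web $W_\varphi$ has $O(\nu(\nu+\mu))$ vertices and can be constructed in polynomial time.

\begin{lemma}\label{lem:sat}
If $\varphi$ is satisfiable, then the plane graph $W_\varphi$ has a bend-free drawing. Otherwise, $W_\varphi$ has no bend-free drawing that respects the embedding, for any choice of the central and the outer face.
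\end{lemma}

\begin{proof}
Given a type $p$, call a literal \emph{selected} if its strand has $p_j=1$. Every set of literals is selected by exactly one type. Observe that $d_{ij}=1$ if and only if $a_{ij}=p_j=1$, and that $d_{ij}=-1$ if and only if $a_{ij}=p_j=0$.

On a clause ring, the value $-1$ always occurs, namely at the $0$-strand. The value $1$ occurs if and only if a literal of the clause is selected. So the ring is one-sided exactly if no literal of the clause is selected.

On the ring of a variable $x$, the value $1$ always occurs, namely at the $1$-strand. The value $-1$ occurs if and only if $x$ or $\neg x$ is not selected. So the ring is one-sided exactly if both $x$ and $\neg x$ are selected.

Thus, there is a type without one-sided rings if and only if some set of literals meets every clause and contains no complementary pair, i.e., if and only if $\varphi$ is satisfiable. The first claim now follows from the implication (c)$\Rightarrow$(d) of Theorem~\ref{thm:char}. The second follows from Lemma~\ref{lem:type} and the implication (a)$\Rightarrow$(c).
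\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:npc}]
Lemma~\ref{lem:sat} shows NP-hardness for all the variants at once. For membership in NP, consider a bend-free drawing with $N$ vertices. Apply increasing homeomorphisms to the two coordinates separately, so that the coordinates of the vertices become their ranks. This preserves the directions of the edges, planarity, the embedding, and the two designated faces. The resulting integer coordinates and circumference are at most $N$. Together with the direction of each edge, they form a certificate that can be checked in polynomial time.
\end{proof}

\section{Biconnected Graphs and Bend Minimization}\label{sec:gap}

Webs have many leaves, and a single web only shows that one bend is needed. In this section we remove both restrictions.

\begin{theorem}\label{thm:gap}
For every fixed $0<\varepsilon<1$, it is NP-hard to distinguish between the following two cases for a biconnected plane graph $G$ with $N$ vertices:
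\begin{enumerate}
\item[(i)] $G$ has a bend-free ortho-radial drawing.
\item[(ii)] Every ortho-radial drawing that respects the embedding of $G$, with any central and outer face, has more than $N^{1-\varepsilon}$ bends.
\end{enumerate}
This holds even if the degree of all faces other than the central and the outer one is bounded by an absolute constant.
\end{theorem}

We first show how to eliminate leaves by shooting rays. Call a plane graph \emph{framable} if deleting its leaves yields a biconnected graph and if, for each face, the leaves incident to that face have at least two distinct neighbors.

Let $G$ be framable, and let $f$ be a face with leaves $\ell_1,\dots,\ell_k$, in the order of its boundary walk. Let $e_i$ be the number of edges of this walk from $\ell_i$ to $\ell_{i+1}$, where $\ell_{k+1}=\ell_1$. Join $\ell_i$ to $\ell_{i+1}$ inside $f$ by a new path with $e_i+1$ inner vertices that runs along this part of the walk. The $k$ paths form a cycle $C_f$. If $f$ is the central or the outer face, then the new face bounded by $C_f$ takes over this role. Let $G^+$ be the plane graph obtained by treating all faces in this way.

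\begin{lemma}\label{lem:frame}
For a framable plane graph $G$, the graph $G^+$ is biconnected, has maximum degree at most four, and has size linear in that of $G$. If $G$ has a bend-free drawing, then so does $G^+$.
\end{lemma}

\begin{proof}
The former leaves have degree three, the new vertices have degree two, and all other degrees are unchanged. Each cycle $C_f$ has length linear in the degree of $f$. It is joined by two vertex-disjoint edges to the biconnected graph that remains when the leaves of $G$ are deleted. Hence, $G^+$ is biconnected.

Consider a bend-free drawing of $G$. Let $\delta>0$ be less than a third of every non-zero difference between two $x$-coordinates or two $y$-coordinates of vertices, where $x$-differences are measured around the cylinder in either direction. Since $G$ is connected, the points of a face $f$ at $L_\infty$-distance exactly $\delta$ from the drawing form a simple closed curve that follows the boundary walk of $f$. This curve consists of horizontal and vertical segments. It has one corner for each angle of $\pi/2$ or $3\pi/2$ in $f$, two corners for each leaf, and no other corners.

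From each leaf, shoot a ray that prolongs its edge, and move the leaf to the point where the ray hits the curve. This point lies between the two corners that belong to the leaf. The part of the curve from $\ell_i$ to $\ell_{i+1}$ thus has at most $(e_i-1)+2$ corners. We put inner vertices of the new path on all these corners and its remaining inner vertices on the segments between them. This draws $C_f$ without bends or crossings. If $f$ contained an end of the cylinder, then this end now lies in the face bounded by $C_f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Given a formula $\varphi$ and an integer $r\ge1$, take $r$ copies of $W_\varphi$. For $1\le k<r$ and each $j$, identify the end $u'_j$ of the spoke $P_j$ in copy $k$ with the leaf of $u_j$ in copy $k+1$. Embed the result so that the copies follow each other along the cylinder. Call this plane graph $S_r$. Its central face is that of the first copy, and its outer face is that of the last copy.

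We check that $S_r$ is framable. Without its leaves, it consists of subdivided cylindrical grids, with consecutive grids joined by $n\ge2$ disjoint paths. So this graph is biconnected. There are three kinds of faces.
\begin{itemize}
\item A face between two consecutive rings, or between a base and its first ring, is bounded on one side by part of a strand. Since $t_{1j}\ge5$ and $t_{i+1,j}-t_{ij}\ge5$, this part contains at least four consecutive vertices $w_{tj}$ with $t\ge1$. Their leaves lie alternately on the left and on the right, so at least two of these vertices have their leaves in the face.
\item A face between two copies contains the end of a strand of the lower copy and the leaf of a vertex $v_j$ of the upper copy.
\item The central and the outer face each contain $2n$ leaves with distinct neighbors.
\end{itemize}

Let $G=S_r^+$, which is biconnected by Lemma~\ref{lem:frame}. The faces of the first two kinds have bounded degree. In the other two faces, consecutive leaves are at most four edges apart. Hence, all faces of $G$ other than the central and the outer one have bounded degree.

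Suppose that $\varphi$ is satisfiable. Stack $r$ translates of the drawing of $W_\varphi$ from the proof of Theorem~\ref{thm:char} on top of each other. In each of them, the spoke $P_j$ and the leaf of $u_j$ lie on the line $x=j$, so the vertices to be identified can be made to coincide by prolonging their edges. This gives a bend-free drawing of $S_r$, and Lemma~\ref{lem:frame} gives one of $G$.

Suppose that $\varphi$ is not satisfiable, and consider any drawing of $G$ that respects the embedding. It induces a drawing of each copy of $W_\varphi$ that respects the embedding of the copy. By Lemma~\ref{lem:sat}, each of these drawings has a bend. The copies are edge-disjoint, so there are at least $r$ bends.

Finally, let $s$ be the number of vertices of $W_\varphi$. Then $N\le csr$ for an absolute integer constant $c$. Choose $r=(cs)^{\lceil1/\varepsilon\rceil}$. The reduction takes polynomial time, and $N\le r^{1+\varepsilon}$. Therefore, $N^{1-\varepsilon}\le r^{1-\varepsilon^2}<r$.
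\end{proof}

\begin{corollary}\label{cor:consequences}
The following statements hold for biconnected plane graphs with $N$ vertices, with or without prescribed central and outer faces.
\begin{enumerate}
\item[(a)] Unless $\mathrm{P}=\mathrm{NP}$, for no function $\alpha$ and no $\varepsilon>0$ is there a polynomial-time algorithm that computes an ortho-radial drawing with at most $\alpha(N)\cdot\mathrm{OPT}+N^{1-\varepsilon}$ bends, where $\mathrm{OPT}$ is the minimum number of bends.
\item[(b)] Unless the Exponential Time Hypothesis fails, the existence of a bend-free ortho-radial drawing cannot be decided in $2^{o(\sqrt N)}$ time.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), we may assume $\varepsilon<1$. Such an algorithm would return at most $N^{1-\varepsilon}$ bends in case~(i) of Theorem~\ref{thm:gap}, and more in case~(ii). For (b), use $r=1$ in the above construction, so that $N=O((\nu+\mu)^2)$. Under the Exponential Time Hypothesis, \textsc{3-Sat} cannot be solved in $2^{o(\nu+\mu)}$ time~\cite{ipz}.
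\end{proof}

\section{Conclusion and Future Work}

We have proved that fixing the embedding does not make ortho-radial bend minimization tractable. Already the bend-free case is NP-complete, so Tamassia's flow algorithm has no polynomial-time counterpart on the cylinder unless $\mathrm{P}=\mathrm{NP}$. Our reduction relies on vertices of degree four to prescribe turns, and the complexity for plane graphs of maximum degree three remains open. Since webs contain large grids, it would also be interesting to study plane graphs of bounded treewidth. Finally, we ask whether the lower bound of Corollary~\ref{cor:consequences}(b) can be matched by an algorithm with running time $2^{O(\sqrt N)}$.

\end{document}
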